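\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\resit}{r\acute{e}sit}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_{\mathbb{K}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Car}{\mathcal{C}}

\begin{document}

\title{Abel residues and periodic points of wildly ramified power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an infinite sequence of residues to a power series tangent to the identity in characteristic~$p$. The sequence begins with Nordqvist's residue fixed point indices and, up to sign, \'Ecalle's iterative residue. Its first nonzero term, wherever it occurs, gives the multiplicity and the leading coefficient of the $p$th iterate, and we find the exact range in which Nordqvist's criterion for the lower ramification numbers continues to hold. We then determine which sequences of ramification numbers force the origin to be isolated as a periodic point. In particular, we disprove the conjecture of Lindahl and Rivera-Letelier on the isolation of parabolic periodic points, over every complete non-archimedean field of positive characteristic.
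\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic $p>0$. A power series $f\in\K[[z]]$ is \emph{wildly ramified} if $f(0)=0$ and $f'(0)=1$. Its \emph{lower ramification numbers} $i_n(f)$ and its \emph{leading coefficients} $\delta_n(f)\neq0$ are defined by
\[
f^{p^n}(z)=z+\delta_n(f)z^{i_n(f)+1}+\cdots,
\]
with $i_n(f)=\infty$ if $f^{p^n}$ is the identity. Throughout, exponents on the letters $f$, $g$ and $h$ denote iteration, and trailing dots denote terms of higher order.

The study of these numbers goes back to Sen~\cite{Sen69}, who showed that $i_n(f)=qp^n$ whenever $q=i_0(f)$ is divisible by~$p$. See \cite{Kea92,LS98,Win04} for the sequences that can occur. When $p\nmid q$, the problem is to read the sequence off the coefficients of~$f$. Let $\ell_1<\ell_2<\cdots$ be the positive integers congruent to $q$ modulo~$p$, and consider the property
\begin{equation}\label{eq:star}
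i_n(f)=\ell_j(1+p+\dots+p^{n-1})+qp^n\quad\text{for every }n\ge1.
\end{equation}
For $\ell_j\le q$, Nordqvist~\cite{Nor19} defines $\iota_j(f)$ as the residue at $0$ of $z^{q-\ell_j}/(z-f(z))$. For $\ell_j=q$ this is the residue fixed point index $\ind(f)$. His main theorem \cite[Theorem~2]{Nor19} states that, for $\ell_j<q$, property~\eqref{eq:star} holds precisely when $\iota_j(f)$ is the first nonzero index. For $\ell_j=q$ and odd $p$ the same is true with $\ind(f)$ replaced by the iterative residue $\resit(f)=\frac{q+1}{2}-\ind(f)$, see \cite[Theorem~2]{NR19} and \cite[Corollary~3]{Nor19}. Special cases are in \cite{LRL16b,KK16}, and related computations over rings of characteristic $p$ are in the recent paper~\cite{DS26}. All these criteria stop at $\ell_j=q$. We characterize \eqref{eq:star} for every $j$ and every~$p$.

The main application of such criteria has been to the following conjecture of Lindahl and Rivera-Letelier \cite[Conjecture~1.2]{LRL16b}: over a non-archimedean field of positive characteristic, a parabolic periodic point of an analytic map is isolated as a periodic point, unless an iterate of the map is the identity near it. The conjecture has been proved under various genericity hypotheses \cite{LRL16a,LN18,NR19,Nor19}. We show that it is false in general, and we find exactly the sequences of ramification numbers for which it is true.

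\section{Main results}\label{sec:main}

In this section $f$ is a wildly ramified power series of the form
\begin{equation}\label{eq:f}
f(z)=z+az^{q+1}+\cdots,\qquad a\ne0,\quad p\nmid q.
\end{equation}
We allow $p=2$, and $q$ may be smaller or larger than~$p$.

\subsection{Abel residues}
The indices $\iota_j(f)$ are obstructions to writing $1/(z-f(z))$ as a derivative. We replace the derivative by the difference quotient
\[
\partial_f\varphi\coloneqq\frac{\varphi(f(z))-\varphi(z)}{f(z)-z},\qquad\varphi\in\K((z)).
\]

\begin{mydef}\label{def:rho}
The \emph{Abel residues} of $f$ are the elements $\rho_1(f),\rho_2(f),\dots$ of $\K$ for which
\begin{equation}\label{eq:rho}
\frac1{z-f(z)}=\partial_f\varphi+\sum_{j\ge1}\rho_j(f)\,z^{\ell_j-q-1}
\end{equation}
for some $\varphi\in z^{-q}\K[[z]]$ having no exponent divisible by~$p$. If $j$ is the least integer with $\rho_j(f)\neq0$, we put $\lambda(f)\coloneqq\ell_j$ and $\rho(f)\coloneqq\rho_j(f)$. If there is no such integer, we put $\lambda(f)\coloneqq\infty$.
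\end{mydef}

The name refers to Abel's equation $y\circ f=y+1$, whose solvability these residues obstruct.

\begin{prop}\label{prop:rho}
The decomposition \eqref{eq:rho} exists and is unique. Each $\rho_j(f)$ is a polynomial over $\F_p$ in $1/a$ and the coefficients of $f$ of degree at most $q+\ell_j+1$. Moreover,
\[
\rho_j(f)=\iota_j(f)\ \text{ if }\ell_j<q,\qquad\text{and}\qquad\rho_j(f)=-\resit(f)\ \text{ if }\ell_j=q.
\]
\end{prop}

\subsection{Lower ramification numbers}
The Abel residues give the first nonlinear term of $f^p$ in all cases.

\begin{thm}\label{thm:first}
Let $f$ be as in \eqref{eq:f}. Then $f^p$ is the identity if and only if $\lambda(f)=\infty$. Otherwise,
\[
f^p(z)=z-a^{p+1}\rho(f)\,z^{pq+\lambda(f)+1}+\cdots.
\]
\end{thm}

In particular $\lambda(f)$ is invariant under changes of coordinates, and $\rho(f)$ is invariant under those tangent to the identity. Applying the theorem to the iterates of $f$, we obtain
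\begin{equation}\label{eq:rec}
i_n(f)\equiv q\pmod p\quad\text{and}\quad i_{n+1}(f)=p\,i_n(f)+\lambda(f^{p^n})
\end{equation}
whenever $i_n(f)$ is finite. The next theorem extends \cite[Theorem~2]{Nor19} to every~$j$.

\begin{thm}\label{thm:all}
Let $f$ be as in \eqref{eq:f} and let $j\ge1$.
\begin{enumerate}
\item If $\ell_j<(p-1)^2q$, then \eqref{eq:star} holds if and only if $\lambda(f)=\ell_j$. In that case, for every $n\ge1$,
\[
\delta_n(f)=a\,\bigl(-a^p\rho(f)\bigr)^{1+p+\dots+p^{n-1}}.
\]
\item If $\ell_j=(p-1)^2q$, then \eqref{eq:star} holds if and only if $\lambda(f)=\ell_j$ and $\rho(f)\ne a^{p(p-2)}$.
\item If $\ell_j>(p-1)^2q$, then \eqref{eq:star} holds if and only if $\lambda(f)=\lambda(f^p)=\ell_j$. For no such $q$ and $j$ can the condition on $f^p$ be omitted.
\end{enumerate}
\end{thm}

The range in (1) corresponds to $i_1(f)<(p^2-p+1)q$. That $i_0(f)$ and $i_1(f)$ determine the whole sequence in this range is a theorem of Laubie and Sa\"ine~\cite{LS98}; what is new in (1) is the criterion and the formula for $\delta_n(f)$. Part (2), with $\ell_j=q$, supplies the case $p=2$ excluded from \cite[Corollary~3]{Nor19}. For $q=1$ this case is contained in \cite[Theorem~E]{LRL16b}.

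\begin{corr}
Let $p=2$ and let $f$ be as in \eqref{eq:f}. Then $i_n(f)=q(2^{n+1}-1)$ for every $n$ if and only if $\iota_j(f)=0$ whenever $\ell_j<q$, and $\resit(f)\notin\{0,1\}$.
\end{corr}

\subsection{Organization of the paper}
The results on periodic points are stated in \S\ref{sec:apps}. Proposition~\ref{prop:rho} and Theorem~\ref{thm:first} are proved in \S\ref{sec:abel}, and Theorem~\ref{thm:all} in \S\ref{sec:lower}. The isolation theorem is proved in \S\ref{sec:isolated}, and the counterexamples are constructed in \S\ref{sec:construction}.

\section{Applications}\label{sec:apps}

Here and in \S\S\ref{sec:isolated}--\ref{sec:construction}, the field $\K$ is complete for a nontrivial absolute value. We denote by $\OK$ its closed unit disk, and by $\mm$ the open unit disk of an algebraic closure~$\Kb$. After a change of scale, a convergent wildly ramified series has coefficients in $\OK$, and it then acts on~$\mm$. The study of any parabolic cycle reduces to this situation by passing to an iterate.

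By \cite[Lemmas~2.3 and~2.4]{LRL16a}, the minimal period of a periodic point $z_0\in\mm$ is a power $p^n$, and $|z_0|^{p^n}\ge|\delta_n(f)/\delta_{n-1}(f)|$ if $n\ge1$ and $i_n(f)<\infty$. Theorem~\ref{thm:all}(1) therefore gives the following bound. The case $\lambda(f)=\ell_1$ is \cite[Theorem~3]{NR19} and \cite[Theorem~3.1]{Nor19}.

\begin{corr}
Let $f\in\OK[[z]]$ be as in \eqref{eq:f}, with $\lambda(f)<(p-1)^2q$. Then every periodic point $z_0\in\mm$ that is not fixed satisfies $|z_0|\ge|a|\cdot|\rho(f)|^{1/p}$.
\end{corr}

Isolation holds much more generally. For $f$ of infinite order, the \emph{upper ramification numbers} are
\begin{equation}\label{eq:upper}
u_n(f)\coloneqq i_0(f)+\sum_{k=1}^n\frac{i_k(f)-i_{k-1}(f)}{p^k}.
\end{equation}
They are integers by \cite{Sen69}, and they determine the lower ramification numbers.

\begin{thm}\label{thm:isolated}
Let $f\in\OK[[z]]$ be wildly ramified and of infinite order. If $u_n(f)\le p\,u_{n-1}(f)$ for all but finitely many $n$, then the origin is isolated among the periodic points of $f$ in~$\mm$.
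\end{thm}

For each remaining sequence, isolation can fail.

\begin{thm}\label{thm:counter}
Let $(u_n)_{n\ge0}$ be the sequence of upper ramification numbers of a wildly ramified series of infinite order over some field of characteristic~$p$. Suppose that $u_n>pu_{n-1}$ for infinitely many~$n$. Then for every countable set $E\subset\mm$ there is a wildly ramified $f\in\OK[[z]]$ of infinite order such that $u_n(f)=u_n$ for all $n$, and every point of $E$ is periodic for~$f$.
\end{thm}

Thus a sequence of ramification numbers forces the origin to be isolated if and only if $u_n\le pu_{n-1}$ for all large~$n$. By Proposition~\ref{prop:known} below, Theorem~\ref{thm:counter} applies to $u_n=1+p+\dots+p^n$. This gives the following.

\begin{corr}
The conjecture of Lindahl and Rivera-Letelier is false over~$\K$. There is a wildly ramified $f\in\OK[[z]]$ with $i_n(f)=1+p^2+\dots+p^{2n}$ for all $n$, whose periodic points in $\K$ accumulate at the origin. For $\K=\F_p((T))$ they can be made dense in $T\F_p[[T]]$.
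\end{corr}

These examples are limits of power series of finite order. We do not know whether there is a polynomial or rational counterexample.

\section{The Abel residues and the $p$th iterate}\label{sec:abel}

Let $f(z)=z+az^{q+1}+\cdots$ with $a\neq0$. For every integer $m$, the binomial theorem gives
\begin{equation}\label{eq:binom}
\partial_fz^m=mz^{m-1}+\binom m2az^{m+q-1}+O(z^{m+q}).
\end{equation}
As in \cite{Sen69} and \cite[\S3.2]{RL03}, we use the operator $\Delta\varphi\coloneqq\varphi\circ f-\varphi$ on $\K((z))$. It satisfies $\Delta^p\varphi=\varphi\circ f^p-\varphi$, and
\begin{equation}\label{eq:lead}
\Delta(cz^m+\cdots)=mac\,z^{m+q}+O(z^{m+q+1}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
For each $m\ge-q$, consider the series $\partial_fz^m$ if $p\nmid m$, and $z^{m-1}$ if $p\mid m$. It has order exactly $m-1$ and leading coefficient in $\F_p^\times$. Hence every element of $z^{-q-1}\K[[z]]$ is a unique infinite linear combination of these series, and the coefficients are found by a triangular recursion. The multiples of $p$ that are at least $-q$ are the numbers $\ell_j-q$. This proves existence and uniqueness. Up to $m=\ell_j-q$, the recursion involves only $1/a$ and the coefficients of $f$ of degree at most $q+\ell_j+1$, and it involves them polynomially.

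Comparing leading terms in \eqref{eq:rho} gives $\varphi=z^{-q}/(qa)+\cdots$. Since $\binom{-q}2=q\cdot\frac{q+1}2$, we obtain from \eqref{eq:binom}
\[
\partial_f\varphi\equiv\varphi'+\frac{q+1}2\,z^{-1}\pmod{\K[[z]]}.
\]
The derivative $\varphi'$ has no term $z^{m-1}$ with $p\mid m$. Comparing the coefficients of $z^{\ell_j-q-1}$ in \eqref{eq:rho}, for $\ell_j\le q$, proves the last assertion.
\end{proof}

We deduce Theorem~\ref{thm:first} from the following lemma.

\begin{lemma}\label{lem:abel}
Let $f$ be as in \eqref{eq:f}, and let $y\in\K((z))$ have order $-q$ and satisfy $\Delta y=1+\varepsilon$ with $\varepsilon\in z\K[[z]]$. If $\varepsilon=0$, then $f^p$ is the identity. If $\varepsilon=bz^\lambda+\cdots$ with $b\ne0$ and $\lambda\equiv q\pmod p$, then
\[
\Delta^py=-a^{p-1}b\,z^{\lambda+(p-1)q}+\cdots\quad\text{and}\quad f^p(z)=z-a^pb\,z^{pq+\lambda+1}+\cdots.
\]
\end{lemma}

\begin{proof}
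By \eqref{eq:lead} we have $y=-z^{-q}/(qa)+\cdots$. If $f^p(z)=z+a_1z^{q_1+1}+\cdots$ with $a_1\ne0$, then \eqref{eq:lead} applied to $f^p$ gives
\begin{equation}\label{eq:Dpy}
\Delta^py=\frac{a_1}a\,z^{q_1-q}+\cdots\neq0.
\end{equation}
On the other hand $\Delta^py=\Delta^{p-1}\varepsilon$, which settles the case $\varepsilon=0$. In the other case we apply \eqref{eq:lead} $p-1$ times. The formula for $\Delta^py$ follows because
\[
\lambda(\lambda+q)\cdots(\lambda+(p-2)q)\equiv q^{p-1}(p-1)!\equiv-1\pmod p.
\]
So $f^p$ is not the identity, and \eqref{eq:Dpy} gives $a_1$ and~$q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Multiply \eqref{eq:rho} by $f(z)-z$ and put $y\coloneqq-\varphi$. Then
\begin{equation}\label{eq:eps}
\Delta y=1+\varepsilon,\qquad\varepsilon\coloneqq(f(z)-z)\sum_{j\ge1}\rho_j(f)z^{\ell_j-q-1}.
\end{equation}
If $\lambda(f)=\infty$, then $\varepsilon=0$. Otherwise $\varepsilon=a\rho(f)z^{\lambda(f)}+\cdots$. In both cases Lemma~\ref{lem:abel} gives the result.
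\end{proof}

\section{Lower ramification numbers of the higher iterates}\label{sec:lower}

We first compute the Abel residues of $f^p$, and then recall which ramification sequences occur. Theorem~\ref{thm:all} is proved at the end of the section.

\subsection{The Abel residues of $f^p$}
Since $i_1(f)\equiv q\pmod p$, the numbers $\ell_k$ are the same for $f$ and~$f^p$.

\begin{prop}\label{prop:second}
Let $f$ be as in \eqref{eq:f}, with $\lambda(f)=\ell_j\le(p-1)^2q$. Then $\rho_k(f^p)=0$ for $k<j$, and $\rho_j(f^p)=-\kappa a^{-p}$, where
\[
\kappa\coloneqq\begin{cases}1&\text{if }\ell_j<(p-1)^2q,\\ 1-a^{p(p-2)}/\rho(f)&\text{if }\ell_j=(p-1)^2q.\end{cases}
\]
\end{prop}

\begin{proof}
We may assume that $\K$ is algebraically closed. The \emph{order} of a differential $\omega=\sum c_mz^m\,dz/z$ will mean the least $m$ with $c_m\ne0$. The Cartier operator $\Car\omega=\sum c_{pm}^{1/p}z^m\,dz/z$ is additive and continuous, and it satisfies
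\[
\Car(\psi^p\omega)=\psi\,\Car\omega,\qquad\Car(d\psi)=0,\qquad\Car(d\psi/\psi)=d\psi/\psi.
\]
Put $\lambda\coloneqq\ell_j$ and $b\coloneqq a\rho(f)$. By Theorem~\ref{thm:first}, $q_1\coloneqq i_1(f)=pq+\lambda$ and $a_1\coloneqq\delta_1(f)=-a^pb$. For $k\le j$ we have $\ell_k<q_1$, so $\rho_k(f^p)=\iota_k(f^p)$ by Proposition~\ref{prop:rho}. Since $\ell_j-q_1=-pq$, the proposition is equivalent to
\begin{equation}\label{eq:goal}
\Car\Bigl(\frac{dz}{f^p(z)-z}\Bigr)=\Bigl(\frac{\kappa^{1/p}}{a}\,z^{-q}+O(z^{-q+1})\Bigr)\frac{dz}z.
\end{equation}

Let $y$ and $\varepsilon=bz^\lambda+\cdots$ be as in \eqref{eq:eps}, and put $\Theta\coloneqq\Delta^py$ and $N\coloneqq\lambda+(p-1)q$. Then $p\mid N$, and
\[
dy=(a^{-1}z^{-q}+\cdots)\frac{dz}z,\qquad\Theta=\frac{a_1}az^N+\cdots.
\]
By \eqref{eq:binom} applied to $f^p$, we have $\Theta/(f^p(z)-z)=y'\cdot(1+O(z^{q_1}))$. So $dz/(f^p(z)-z)$ and $dy/\Theta$ differ by a differential of order at least $0$, and we may replace the former by the latter in~\eqref{eq:goal}.

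Put $x\coloneqq y^p-y$, and choose $t\in\K[[z]]$ with $t^{-q}=x$. Then $t$ has order~$p$. As $\Delta x=\varepsilon^p-\varepsilon$ has order $\lambda$, we have $(x\circ f)/x=1+O(z^{q_1})$, and hence $(t\circ f)/t=1+O(z^{q_1})$. By subtracting multiples of powers of $t$ for as long as the order is divisible by $p$, we can write
\[
\Theta=\Psi+\eta,\qquad\Psi=c\,t^{N/p}+\cdots\in\K[[t]],\quad c\neq0,
\]
where $\eta$ is zero or has order prime to~$p$. Then $\Delta\Psi$ has order at least $N+q_1>\lambda+q_1$, whereas
\[
\Delta\Theta=\Delta^p\varepsilon=\lambda a_1b\,z^{\lambda+q_1}+\cdots.
\]
Thus $\eta\neq0$, and \eqref{eq:lead} gives $\eta=(a_1b/a)z^{\lambda+N}+\cdots$, that is, $\eta/\Theta=bz^\lambda+\cdots$. Therefore
\begin{equation}\label{eq:split}
\frac{dy}\Theta=\frac{dy}\Psi-\frac\eta\Theta\cdot\frac{dy}\Psi=\frac{dy}\Psi+(a^{-p}z^{-pq}+\cdots)\frac{dz}z.
\end{equation}
The operator $\Car$ maps the last term to $(a^{-1}z^{-q}+\cdots)\,dz/z$.

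It remains to treat $dy/\Psi$. We have $dy=-dx=qt^{-q}\,dt/t$, so $dt/t$ has order $(p-1)q$. With $m_0\coloneqq-q-N/p$ and $e_{m_0}\coloneqq q/c$ we can write
\[
\frac{dy}\Psi=\sum_{m\ge m_0}e_mt^m\frac{dt}t,\qquad\text{so that}\qquad
\Car\Bigl(\frac{dy}\Psi\Bigr)=\sum_{m\ge m_0,\ p\mid m}e_m^{1/p}\,t^{m/p}\,\frac{dt}t.
\]
The differential $t^{m/p}\,dt/t$ has order $m+(p-1)q$, and
\[
m_0+(p-1)q=-q+\frac{(p-1)^2q-\lambda}p.
\]
If $\lambda<(p-1)^2q$, all these orders exceed $-q$, and \eqref{eq:goal} follows from~\eqref{eq:split}.

If $\lambda=(p-1)^2q$, then $m_0=-pq$. The term with $m=m_0$ equals $c^{-1/p}\,dy$, and the others have order greater than~$-q$. In this case $t^{N/p}=x^{1-p}$ has leading coefficient $a^{p(p-1)}$, so
\[
c=\frac{a_1}{a}\,a^{-p(p-1)}=-\rho(f)\,a^{-p(p-2)}.
\]
Hence $1+c^{-1/p}=\kappa^{1/p}$, and \eqref{eq:goal} follows again.
\end{proof}

\subsection{The possible ramification sequences}
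By Wintenberger's theorem~\cite{Win04}, a wildly ramified series of infinite order over a perfect field arises, through the field of norms, from a totally ramified $\Z_p$-extension of a local field. The numbers \eqref{eq:upper} are the upper breaks of that extension \cite[Corollaire~3.3.4]{Win83}. The classical restrictions on the breaks of cyclic extensions \cite{Mar71,Mik81} then give the following statement, in which $e$ is the absolute ramification index of the local field. For the case $e=\infty$, see \cite[Theorem~3]{LS98} and \cite[Proposition~3.3]{Kea18}.

\begin{prop}\label{prop:known}
Let $f$ be a wildly ramified series of infinite order over a field of characteristic $p$, and put $u_n\coloneqq u_n(f)$. There is $e\in\{1,2,\dots,\infty\}$ such that for every $n\ge1$:
\begin{enumerate}
\item if $u_{n-1}\ge e/(p-1)$, then $u_n=u_{n-1}+e$;
\item if $u_{n-1}<e/(p-1)$, then $pu_{n-1}\le u_n\le pe/(p-1)$, and $p\nmid u_n$ if both of these inequalities are strict.
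\end{enumerate}
If $e=\infty$, then also $p\nmid u_0$. Conversely, every sequence of positive integers satisfying these conditions with $e=\infty$ comes from a series over~$\F_p$.
\end{prop}

We record two consequences, valid for $m\ge n\ge1$:
\begin{align}
u_n<pu_{n-1}\quad&\Longrightarrow\quad u_{m+1}-u_m=u_n-u_{n-1},\label{eq:R1}\\
u_n>pu_{n-1}\text{ and }p\mid u_n\quad&\Longrightarrow\quad u_{m+1}-u_m=(1-1/p)\,u_n.\label{eq:R2}
\end{align}
Indeed, the first hypothesis forces $u_{n-1}\ge e/(p-1)$, and the second forces $u_n=pe/(p-1)$.

\subsection{Proof of Theorem~\ref{thm:all}}
By \eqref{eq:rec}, property \eqref{eq:star} means that $\lambda(f^{p^n})=\ell_j$ for every $n\ge0$.

Suppose that $\lambda(f)=\ell_j<(p-1)^2q$. Then Proposition~\ref{prop:second} applies successively to $f$, $f^p$, $f^{p^2}$, and so on. It gives \eqref{eq:star}, and also $\rho(f^{p^n})=-\delta_{n-1}(f)^{-p}$ for $n\ge1$. By Theorem~\ref{thm:first},
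\[
\frac{\delta_1(f)}{\delta_0(f)}=-a^p\rho(f),\qquad\frac{\delta_{n+1}(f)}{\delta_n(f)}=\Bigl(\frac{\delta_n(f)}{\delta_{n-1}(f)}\Bigr)^p.
\]
This proves (1).

For arbitrary $j$, if $\lambda(f)=\lambda(f^p)=\ell_j$, then $\ell_j<i_1(f)$, so (1) applies to~$f^p$. Hence \eqref{eq:star} is always equivalent to $\lambda(f)=\lambda(f^p)=\ell_j$. This is the equivalence in (3), and together with Proposition~\ref{prop:second} it proves~(2).

Finally, let $\ell_j>(p-1)^2q$, and put $u\coloneqq q+(\ell_j+(p-1)q)/p$, so that $u>pq$. The condition $\lambda(f)=\ell_j$ means that $u_1(f)=u$, and \eqref{eq:star} requires $u_2(f)-u_1(f)=u-q$. If $p\nmid u$, Proposition~\ref{prop:known} provides a series over $\F_p$ with upper ramification numbers $q,u,pu,p^2u,\dots$, and \eqref{eq:star} fails for it. If $p\mid u$, take $f(z)=z(1+z^q+z^{q+\ell_j})^{-1/q}$. Lemma~\ref{lem:abel} with $y=z^{-q}$ shows that $u_1(f)=u$. Either $f$ has finite order, or \eqref{eq:R2} gives $u_2(f)-u_1(f)=u-u/p<u-q$. In both cases \eqref{eq:star} fails.\qed

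\section{Isolated periodic points}\label{sec:isolated}

This section proves Theorem~\ref{thm:isolated}. The idea is that the norms of the series $f^{p^n}(z)-z$ on a given disk obey the same rules \eqref{eq:R1} and \eqref{eq:R2} as their orders at the origin.

Let $f\in\OK[[z]]$ be wildly ramified and of infinite order, and put $v\coloneqq-\log|\cdot|$. For $\mu>0$ consider the valuation $v_\mu(\sum c_kz^k)\coloneqq\min_k(v(c_k)+k\mu)$ on $\OK[[z]]$, and put
\begin{equation}\label{eq:U}
V_n(\mu)\coloneqq v_\mu\Bigl(\frac{f^{p^n}(z)-z}z\Bigr),\qquad U_n\coloneqq V_0+\sum_{k=1}^n\frac{V_k-V_{k-1}}{p^k}.
\end{equation}
The function $V_n$ is continuous, concave and piecewise affine on $(0,\infty)$. Its right derivative $V_n'(\mu)$ is the least index at which the minimum is attained. If $z_0\in\mm\setminus\{0\}$ is fixed by $f^{p^n}$, then the slope of $V_n$ changes at $v(z_0)$. The function $U_n$ is a linear combination of $V_0,\dots,V_n$ with positive coefficients, so it is concave. For large $\mu$ it is affine with slope $u_n(f)$.

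\begin{lemma}\label{lem:transfer}
Let $\mu=v(c)$ with $c\in\mm\setminus\{0\}$, and let $m\ge n\ge1$. Then the following hold at~$\mu$.
\begin{enumerate}
\item If $U_n<pU_{n-1}$, then $U_{m+1}-U_m=U_n-U_{n-1}$.
\item If $U_n>pU_{n-1}$ and $U_n'\in p\Z$, then $U_{m+1}-U_m=(1-1/p)U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Truncating $f$ at degree $N$ changes its iterates by elements of $z^{N+1}\OK[[z]]$. For large $N$ this does not change $V_k(\mu)$ or $V_k'(\mu)$ for $k\le m+1$. Conjugating the truncation by $z\mapsto cz$, we obtain a polynomial
\[
h(z)=z+c_2z^2+\dots+c_Nz^N\ne z,\qquad v(c_i)>0.
\]
Now $V_k$ is the least valuation of a coefficient of $(h^{p^k}(z)-z)/z$, and $V_k'$ is the least degree in which it occurs. The numbers $U_k$ and $U_k'$ are formed from these as in~\eqref{eq:U}. We prove (1) and (2) for all such polynomials.

For fixed $N$, $n$ and $m$, this is a first-order statement about the valued field~$\Kb$. Indeed, it involves finitely many polynomials over $\F_p$ in $c_2,\dots,c_N$, and it is a Boolean combination of inequalities between valuations of products of them. The theory of algebraically closed, nontrivially valued fields of characteristic $p$ is complete~\cite{Rob56}. So it suffices to treat an algebraic closure of $\F_p((T))$. There the $c_i$ lie in a finite extension, which is again a field of Laurent series over a finite field $\F$. After renaming the uniformizer and rescaling $v$, we may assume that $c_i\in T\F[[T]]$ and $v(T)=1$.

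Write $h^k(T,z)$ for the $k$th iterate of $h$. Let $b$ be a large power of $p$, and put
\[
g(z)\coloneqq h(z^b,z)\in\F[[z]].
\]
Every iterate satisfies $g^k(z)\equiv z\pmod{z^b}$, and hence $(g^k(z))^b\equiv z^b\pmod{z^{b^2}}$. Since $g^{k+1}(z)=h\bigl((g^k(z))^b,g^k(z)\bigr)$, induction on $k$ gives
\[
g^k(z)\equiv h^k(z^b,z)\pmod{z^{b^2}}.
\]
For $k\le m+1$ and large $b$, the series $h^{p^k}(z^b,z)-z$ has order $bV_k+V_k'+1<b^2$. Therefore $i_k(g)=bV_k+V_k'$. This remains true if we truncate $g$ at degree $b^2$. Then $g$ is a nonlinear polynomial, so it has infinite order, and
\[
u_k(g)=bU_k+U_k'\qquad\text{for }k\le m+1.
\]
For large $b$ we have $bU_n\in p\Z$. So the hypothesis of (1), respectively (2), implies that of \eqref{eq:R1}, respectively \eqref{eq:R2}, for~$g$. Dividing the conclusion by $b$ and letting $b\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
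Minimal periods are powers of~$p$. It therefore suffices to find $\mu_0$ such that every $U_n$, and hence every $V_n$, is affine on $[\mu_0,\infty)$. Note that Lemma~\ref{lem:transfer} applies to a dense set of values of~$\mu$, and that all our functions are continuous.

\emph{Case 1: $u_n(f)<pu_{n-1}(f)$ for some $n\ge1$.} Choose $\mu_0$ so that on $[\mu_0,\infty)$ the functions $U_0,\dots,U_n$ are affine and $U_n<pU_{n-1}$. By Lemma~\ref{lem:transfer}(1), on this interval $U_{m+1}-U_m=U_n-U_{n-1}$ for all $m\ge n$. So every $U_m$ is affine there.

\emph{Case 2: there is $n_0$ such that $u_n(f)=pu_{n-1}(f)$ for all $n>n_0$.} The quotient $(f^{p^{m+1}}(z)-z)/(f^{p^m}(z)-z)$ lies in $\OK[[z]]$ by \cite[Lemma~2.5]{LRL16a}, and its order is $i_{m+1}(f)-i_m(f)$. Hence, for every $\mu>0$,
\[
U_{m+1}(\mu)-U_m(\mu)\ge\mu\,\bigl(u_{m+1}(f)-u_m(f)\bigr)\longrightarrow\infty\qquad\text{as }m\to\infty.
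\]
So neither hypothesis of Lemma~\ref{lem:transfer} is ever satisfied. Let $n>n_0$. By (1), $U_n-pU_{n-1}$ is nonnegative on $(0,\infty)$. For large $\mu$ we have $U_n'(\mu)=u_n(f)\in p\Z$, so by (2) this difference vanishes for large~$\mu$.

Choose $\mu_0$ so that $U_0,\dots,U_{n_0}$ are affine on $[\mu_0,\infty)$. Suppose that $n>n_0$ and that $U_{n-1}$ is affine on this interval. Then $U_n-pU_{n-1}$ is concave there and eventually zero, so it is nonpositive. Being nonnegative, it vanishes. By induction, every $U_n$ is affine on $[\mu_0,\infty)$.
\end{proof}

\section{Power series with prescribed periodic points}\label{sec:construction}

In this section we prove Theorem~\ref{thm:counter}. We build a tower of cyclic covers of the disk by disks, which acquires new branch points whenever $u_n>pu_{n-1}$. The series $f$ is a limit of generators of the Galois groups, and the ramification points become periodic points. The passage to the limit imitates, in a family, the field of norms of Fontaine and Wintenberger~\cite{Win83}. Cyclic covers of the disk with several branch points are used in equal characteristic in \cite{Pop14,Dan20}, and $\Z_p$-extensions of function fields with infinitely many branch points appear in~\cite{GK88}.

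Put $R_n\coloneqq\{c\in\Kb:c^{p^n}\in\OK\}$. This is a complete valuation ring of rank one. Let $R$ be one of the $R_n$, and put $A\coloneqq R[[s]]$. Since $R$ is completely integrally closed, so is $A$ \cite[Ch.~V, \S1.4]{Bou}. In particular, $\alpha^k\mid\beta^k$ implies $\alpha\mid\beta$ in $A$, a fact we use without further mention. We write $\alpha\sim\beta$ if $\alpha/\beta$ is a unit of $A$, and we put $\theta\coloneqq s\,d/ds$.

We call $P\in A$ \emph{special} if $P\sim s^\nu G(s^p)$ with $\nu\ge0$, $G\in R[[X]]$ and $G(0)\neq0$. Products of special elements are special, and so are their quotients when these lie in~$A$. A special element remains special if we enlarge $R$, or substitute for $s$ a unit times a positive power of a new variable. If $P$ is special of order $\nu$, then $\theta P/P$ lies in $A$ and has constant term~$\nu$. Hence
\begin{equation}\label{eq:special}
\theta(P^{-1}A)\subset P^{-1}A,\qquad\text{and}\qquad\theta(1/P)\sim1/P\ \text{ if }p\nmid\nu.
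\end{equation}

\subsection{Covers of degree $p$}

\begin{lemma}\label{lem:step}
Let $P,Q\in sA$ be nonzero, with $Q$ special, $Q\mid P$ and $P^2\mid Q^3$. Let $w\in P^{-1}A$ satisfy $\theta w\sim1/Q$. Put $R'\coloneqq R^{1/p}$. Then there are a substitution $s=S(r)\sim r^p$ embedding $A$ in $A'\coloneqq R'[[r]]$, a special element $I\in A'$, and $y\in\Frac A'$, such that:
\begin{enumerate}
\item $y^p-y=w$ and $Py^p\in A'$;
\item $I^p\sim Q$ and $ds/s\sim I^{p-1}\,dr/r$;
\item $P\mid(s-r^p)^{p^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Q=s^\nu G(s^p)$. Let $w_*$ be the sum of the terms of the Laurent series $G(s^p)w$ whose exponents are prime to~$p$. Then $\theta w_*=G(s^p)\theta w\sim s^{-\nu}$. So $p\nmid\nu$, and $\alpha\coloneqq s^\nu w_*$ is a unit of~$A$. Multiplying $G$ by a unit of $R$, we may assume that $\alpha(0)=1$. As $w-\alpha/Q$ is a Laurent series in $s^p$, we have
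\[
w=\frac\alpha Q+\beta^p,\qquad\beta\in(\Frac R')((s)),\qquad P\beta^p\in A.
\]
Put $\gamma\coloneqq Q\beta$. Then $\gamma^p\in\Frac A$, and
\[
\gamma^{2p}=Q^{2p-3}\cdot\frac{Q^3}{P^2}\cdot(P\beta^p)^2\in QA.
\]
It follows that $\gamma^p\in sA$, and thus $\gamma\in sR'[[s]]$.

Put $\tilde s\coloneqq s(\alpha+\gamma)^{-1/\nu}$, so that $R'[[\tilde s]]=R'[[s]]$. Write $G(s^p)=\Gamma(\tilde s)^p$ with $\Gamma\in R'[[X]]$. Then
\begin{equation}\label{eq:normal}
w-\beta^p+\beta=\frac{\alpha+\gamma}Q=\frac1{\tilde s^{\,\nu}\,\Gamma(\tilde s)^p}.
\end{equation}
Let $\tilde r$ be a new variable, and put $A'\coloneqq R'[[\tilde r]]$. By $\tilde r$-adic successive approximation, the equation
\begin{equation}\label{eq:cover}
\tilde s=\tilde r^{\,p}(1-I^{p-1})^{-1/\nu},\qquad\text{where }I\coloneqq\tilde r^{\,\nu}\,\Gamma(\tilde s),
\end{equation}
has a unique solution $\tilde s\in\tilde rA'$. This defines the embedding. We have $s\sim\tilde r^{\,p}$ and $I^p\sim Q$. By \eqref{eq:cover}, the element $I^{-p}-I^{-1}=I^{-p}(1-I^{p-1})$ equals~\eqref{eq:normal}. So $y\coloneqq\beta+1/I$ satisfies~(1).

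By \eqref{eq:cover} we have $\tilde s-\tilde r^{\,p}\in IA'\subset\tilde r\,\Gamma(\tilde s)A'$. Thus $\Gamma(\tilde r^{\,p})\sim\Gamma(\tilde s)$, and $I$ is special of order~$\nu$. Differentiating $(\alpha+\gamma)/Q=I^{-p}-I^{-1}$ and using \eqref{eq:special} on both sides, we get $Q^{-1}\,ds/s\sim I^{-1}\,d\tilde r/\tilde r$. This proves (2) for every $r\sim\tilde r$.

It remains to choose $r$. The series $B(s)\coloneqq s\alpha^{-1/\nu}$ has coefficients in $R$, and so does its compositional inverse $\widehat B$. Therefore $\widehat B(\tilde r^{\,p})=r^p$ for some $r\in A'$ with $r\sim\tilde r$. Modulo the ideal $\langle\gamma,I\rangle$ we have $B(s)\equiv\tilde s\equiv\tilde r^{\,p}$, and hence $s\equiv r^p$. Since $Q$ divides $\gamma^{2p}$ and $I^p$, it divides $(s-r^p)^{p^2}$. As $P\mid Q^2$, this proves~(3).
\end{proof}

\subsection{The tower}
Let $(u_n)$ and $E$ be as in Theorem~\ref{thm:counter}. We may assume that $E$ is nonempty and that $0\notin E$. Put $u_{-1}\coloneqq0$ and
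\[
J\coloneqq\{n\ge0:u_n>pu_{n-1}\}.
\]
Since $J$ is infinite, we have $e=\infty$ in Proposition~\ref{prop:known}. So $p\nmid u_n$ for $n\in J$, and $u_n=pu_{n-1}$ for $n\notin J$. Fix a surjection $n\mapsto\zeta_n$ from $J^*\coloneqq\{n\in J:n\ge3\}$ onto~$E$.

We use two standard facts on Witt vectors in characteristic~$p$. First, the last component of $(a_0,\dots,a_n)+(b_0,\dots,b_n)$ is $a_n+b_n+C_n$, where $C_n$ is a polynomial in the $a_j,b_j$ with $j<n$. It is homogeneous of weight $p^n$ when $a_j$ and $b_j$ have weight~$p^j$. Second, for any derivation $\theta$ the map
\begin{equation}\label{eq:witt}
(a_0,\dots,a_n)\longmapsto\sum_{j=0}^na_j^{p^{n-j}-1}\,\theta a_j
\end{equation}
is additive, as one sees by differentiating the $n$th ghost component and dividing by~$p^n$. This is the map that underlies Kato's refined Swan conductor~\cite{Kat89}.

We construct rings $A_0\subset A_1\subset\cdots$ with $A_n=R_n[[s_n]]$, and we write $t\coloneqq s_0$. Together with them we construct polynomials $H_n\in R_n[X]$ with $H_n(0)\ne0$, and elements $y_n\in\Frac A_{n+1}$. We put $H_{-1}\coloneqq1$, and
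\[
P_n\coloneqq t^{u_n}H_n(t)^{p^2},\qquad
x_n\coloneqq\begin{cases}1/P_n&\text{if }n\in J,\\0&\text{if }n\notin J,\end{cases}\qquad
w_n\coloneqq x_n+C_n\bigl((x_j,y_j)_{j<n}\bigr).
\]
At stage $n$ we have $A_n$, and $H_j$ and $y_j$ for $j<n$, with the following properties:
\begin{enumerate}
\item[(a)] $t\sim s_n^{p^n}$;
\item[(b)] $y_j^p-y_j=w_j$ and $P_jy_j^p\in A_n$ for $j<n$;
\item[(c)] $D_n\coloneqq(dt/t)/(ds_n/s_n)$ is special, and $D_n^{p+1}\mid P_{n-1}^p$.
\end{enumerate}
They hold for $n=0$, since $D_0=P_{-1}=1$. We now pass from stage $n$ to stage $n+1$.

\smallskip\noindent\emph{Choice of $H_n$.} If $n\in J^*$, evaluate $t\in A_n$ at $s_n=\zeta_n^{1/p^n}$. By (a), the value is a nonzero element of~$\mm$. Let $M_n\in R_n[X]$ be its minimal polynomial over $\Frac R_n$. If $n\notin J^*$, put $M_n\coloneqq1$. Define $H_n\coloneqq H_{n-1}^pM_n$. Then
\begin{equation}\label{eq:P}
P_n=P_{n-1}^p\ \text{ if }n\notin J,\qquad tP_{n-1}^p\mid P_n\ \text{ if }n\in J.
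\end{equation}
By (c) we have $D_n^3\mid P_n$. So $Q_n\coloneqq P_n/D_n$ is special, $Q_n\mid P_n$ and $P_n^2\mid Q_n^3$. In particular $Q_n\in s_nA_n$.

\smallskip\noindent\emph{The element $w_n$ lies in $P_n^{-1}A_n$.} This is clear for $x_n$. By (b), $x_j$ and $y_j$ lie in $P_j^{-1}A_n$ for $j<n$. So each monomial of $C_n$ has a denominator $\prod_jP_j^{k_j}$ with $\sum_jk_jp^j=p^n$. Since $P_j^{p^{n-j}}\mid P_n$, the $p^n$th power of this denominator divides $P_n^{p^n}$. The claim follows.

\smallskip\noindent\emph{We have $\theta w_n\sim1/Q_n$, where $\theta=s_n\,d/ds_n$.} By (b) and the definition of $w_n$,
\[
(x_0,\dots,x_n)+(y_0,\dots,y_{n-1},0)=(y_0^p,\dots,y_{n-1}^p,w_n).
\]
Apply \eqref{eq:witt}. As $\theta x_j=-u_jD_nx_j$, we obtain
\begin{equation}\label{eq:dw}
\theta w_n=-D_n\sum_{j\in J,\ j\le n}u_jP_j^{-p^{n-j}}+\sum_{j<n}y_j^{p^{n-j}-1}\,\theta y_j.
\end{equation}
The first sum is nonempty because $0\in J$. By \eqref{eq:P}, its last term is $u_j/P_n$ with $p\nmid u_j$, and its other terms lie in $tP_n^{-1}A_n$. So the first part of \eqref{eq:dw} is a unit times $1/Q_n$. It remains to show, for $n\ge1$, that the second sum lies in $s_nQ_n^{-1}A_n$.

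For $j<n$, the element $\Pi_j\coloneqq s_n^{p^{n-1}u_j}H_j(t)^p$ is special, and $\Pi_j^p\sim P_j$. By (b) and \eqref{eq:special}, both $y_j$ and $\theta y_j$ lie in $\Pi_j^{-1}A_n$. Hence
\[
y_j^{p^{n-j}-1}\,\theta y_j\in P_j^{-p^{n-1-j}}A_n\subset P_{n-1}^{-1}A_n.
\]
By (c) we have $(P_{n-1}/D_n)^{p+1}\in P_{n-1}A_n$, so $s_nD_n\mid P_{n-1}$. Together with $P_{n-1}^2\mid P_n$, this gives $P_{n-1}^{-1}\in s_nQ_n^{-1}A_n$, as required.

\smallskip\noindent\emph{The next stage.} Lemma~\ref{lem:step} now applies to $P_n$, $Q_n$ and $w_n$. It provides $A_{n+1}$, the variable $s_{n+1}\coloneqq r$, and elements $y_n$ and~$I_n$. Properties (a) and (b) are immediate. The element $D_{n+1}\sim D_nI_n^{p-1}$ is special, and
\[
D_{n+1}^p\sim D_n^pQ_n^{p-1}=D_nP_n^{p-1}.
\]
As $D_n^{p+1}\mid P_n$, it follows that $D_{n+1}^{p(p+1)}\mid P_n^{p^2}$. This gives (c) and completes the construction.

\subsection{Proof of Theorem~\ref{thm:counter}}

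\noindent\emph{The automorphisms.} By (a), $A_n$ is free of rank $p^n$ over $R_n[[t]]$. By (b), we have the equality of Witt vectors
\[
(y_0^p,\dots,y_{n-1}^p)-(y_0,\dots,y_{n-1})=(x_0,\dots,x_{n-1}),
\]
and $x_0$ has a pole of order prime to $p$ at $t=0$. By Artin--Schreier--Witt theory~\cite{Wit37}, the elements $y_0,\dots,y_{n-1}$ generate a cyclic extension of $\Frac R_n[[t]]$ of degree~$p^n$. Its Galois group is generated by the automorphism $\sigma$ that adds $1$ to the Witt vector $(y_0,\dots,y_{n-1})$. By comparing degrees, this extension is $\Frac A_n$. The automorphisms $\sigma$ for different $n$ are compatible.

Since $A_n$ is the integral closure of $R_n[[t]]$, it is stable under~$\sigma$. As $\sigma$ fixes $t\sim s_n^{p^n}$, it is continuous and $\sigma s_n\sim s_n$. So $\sigma$ is the substitution $s_n\mapsto g_n(s_n)$ for an invertible series $g_n\in R_n[[z]]$ of order $p^n$ under composition. From $g_n'(0)^{p^n}=1$ we see that $g_n$ is wildly ramified.

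\smallskip\noindent\emph{Their ramification numbers.} Let $\nu_n$ be the order of $Q_n$ in $s_n$, which is also the order of $I_n$ in $s_{n+1}$. From $D_nI_n^p\sim P_n$ we get $Q_{n+1}\sim I_nP_{n+1}/P_n$. Thus
\[
\nu_0=u_0,\qquad\nu_{n+1}=\nu_n+p^{n+1}(u_{n+1}-u_n).
\]
So $(\nu_n)$ is the sequence of lower ramification numbers that corresponds to $(u_n)$ under~\eqref{eq:upper}.

The Galois group of $\Kb((s_{n+1}))/\Kb((s_n))$ is generated by $\sigma^{p^n}$. By Lemma~\ref{lem:step}(2), the different of this extension has exponent $\ord(ds_n/ds_{n+1})=(p-1)(\nu_n+1)$. Hilbert's formula \cite[Ch.~IV, Proposition~4]{Ser79} gives $i_n(g_{n+1})=\nu_n$. Moreover, $\sigma^{p^n}$ generates the last nontrivial ramification group of $\Kb((s_{n+1}))/\Kb((t))$. Passing to the quotient by this group preserves the earlier lower breaks \cite[Ch.~IV, Corollary to Proposition~3]{Ser79}. By induction, $i_k(g_n)=\nu_k$ for all $k<n$.

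\smallskip\noindent\emph{The limit.} Put $z_n\coloneqq s_n^{p^n}$, and let $f_n\in\OK[[z]]$ be obtained by raising each coefficient of $g_n$ to the power~$p^n$. Then $\sigma z_n=f_n(z_n)$. The series $f_n$ has order $p^n$ under composition, and $i_k(f_n)=\nu_k$ for $k<n$.

For $n\ge3$, Lemma~\ref{lem:step}(3) shows that $P_n$ divides $z_n-z_{n+1}=(s_n-s_{n+1}^p)^{p^n}$. Since $\sigma$ fixes $P_n$, we obtain
\begin{equation}\label{eq:cong}
f_n^k(z_n)\equiv f_{n+1}^k(z_{n+1})\pmod{P_nA_{n+1}}\qquad\text{for all }k\ge0.
\end{equation}
The cases $k=0$ and $k=1$ give $f_n(z_{n+1})\equiv f_{n+1}(z_{n+1})$ modulo~$P_n$. As $z_{n+1}\sim t$, it follows that $f_{n+1}\equiv f_n\pmod{z^{u_n}}$. So the $f_n$ converge $z$-adically to a wildly ramified series $f\in\OK[[z]]$. It satisfies $i_k(f)=\nu_k$ for every $k$. Hence $f$ has infinite order, and $u_k(f)=u_k$.

\smallskip\noindent\emph{The periodic points.} Let $n\in J^*$, and put $\xi_n\coloneqq\zeta_n^{1/p^n}$. For each $m\ge n$ we have $s_m=S_m(s_{m+1})$ with $S_m(r)\sim r^p$. By Weierstrass preparation we can choose successively $\xi_{m+1}\in\mm$ with $S_m(\xi_{m+1})=\xi_m$. The evaluations $s_m\mapsto\xi_m$ are compatible, so they define a ring homomorphism from $\bigcup_mA_m$ to~$\Kb$. It sends $z_n$ to $\zeta_n$. By the choice of $M_n$, it sends $P_m$ to $0$ for every $m\ge n$.

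Apply this homomorphism to \eqref{eq:cong}, with $m\ge n$ in place of~$n$. The case $k=0$ shows that every $z_m$ is sent to $\zeta_n$. The case $k=p^n$ then gives
\[
f_m^{p^n}(\zeta_n)=f_n^{p^n}(\zeta_n)=\zeta_n\qquad\text{for all }m\ge n.
\]
Since $|f^{p^n}(\zeta_n)-f_m^{p^n}(\zeta_n)|\le|\zeta_n|^{u_m}$, which tends to $0$, we conclude that $f^{p^n}(\zeta_n)=\zeta_n$. Every point of $E$ is one of the $\zeta_n$, so the theorem is proved.\qed

\begin{thebibliography}{LRL16b}

\bibitem[Bou]{Bou}
N.~Bourbaki.
\newblock {\em Commutative algebra. Chapters 1--7}.
\newblock Springer, Berlin, 1989.

\bibitem[Dan20]{Dan20}
H.~Dang.
\newblock Deforming cyclic covers in towers.
\newblock arXiv:2010.13614, 2020.

\bibitem[DS26]{DS26}
A.~D'Alessandro and F.~Szechtman.
\newblock Substitution groups of formal power series.
\newblock arXiv:2606.11461, 2026.

\bibitem[GK88]{GK88}
R.~Gold and H.~Kisilevsky.
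\newblock On geometric $\Z_p$-extensions of function fields.
\newblock {\em Manuscripta Math.}, 62:145--161, 1988.

\bibitem[Kat89]{Kat89}
K.~Kato.
\newblock Swan conductors for characters of degree one in the imperfect residue field case.
\newblock {\em Contemp. Math.}, 83:101--131, 1989.

\bibitem[Kea92]{Kea92}
K.~Keating.
\newblock Automorphisms and extensions of $k((t))$.
\newblock {\em J. Number Theory}, 41(3):314--321, 1992.

\bibitem[Kea18]{Kea18}
K.~Keating.
\newblock On the numerology of ramification data for power series in characteristic $p$.
\newblock arXiv:1804.05222, 2018.

\bibitem[KK16]{KK16}
K.~Kallal and H.~Kirkpatrick.
\newblock Ramification of wild automorphisms of Laurent series fields.
\newblock arXiv:1611.01077, 2016.

\bibitem[LN18]{LN18}
K.-O.~Lindahl and J.~Nordqvist.
\newblock Geometric location of periodic points of 2-ramified power series.
\newblock {\em J. Math. Anal. Appl.}, 465(2):762--794, 2018.

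\bibitem[LRL16a]{LRL16a}
K.-O.~Lindahl and J.~Rivera-Letelier.
\newblock Generic parabolic points are isolated in positive characteristic.
\newblock {\em Nonlinearity}, 29(5):1596--1621, 2016.

\bibitem[LRL16b]{LRL16b}
K.-O.~Lindahl and J.~Rivera-Letelier.
\newblock Optimal cycles in ultrametric dynamics and minimally ramified power series.
\newblock {\em Compos. Math.}, 152(1):187--222, 2016.

\bibitem[LS98]{LS98}
F.~Laubie and M.~Sa\"ine.
\newblock Ramification of some automorphisms of local fields.
\newblock {\em J. Number Theory}, 72(2):174--182, 1998.

\bibitem[Mar71]{Mar71}
M.~A.~Marshall.
\newblock Ramification groups of abelian local field extensions.
\newblock {\em Canad. J. Math.}, 23:271--281, 1971.

\bibitem[Mik81]{Mik81}
H.~Miki.
\newblock On the ramification numbers of cyclic $p$-extensions over local fields.
\newblock {\em J. Reine Angew. Math.}, 328:99--115, 1981.

\bibitem[Nor19]{Nor19}
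J.~Nordqvist.
\newblock Wildly ramified power series with large multiplicity.
\newblock arXiv:1909.10782, 2019.

\bibitem[NR19]{NR19}
J.~Nordqvist and J.~Rivera-Letelier.
\newblock Residue fixed point index and wildly ramified power series.
\newblock arXiv:1904.04494, 2019.

\bibitem[Pop14]{Pop14}
F.~Pop.
\newblock The Oort conjecture on lifting covers of curves.
\newblock {\em Ann. of Math. (2)}, 180(1):285--322, 2014.

\bibitem[RL03]{RL03}
J.~Rivera-Letelier.
\newblock Dynamique des fonctions rationnelles sur des corps locaux.
\newblock {\em Ast\'erisque}, 287:147--230, 2003.

\bibitem[Rob56]{Rob56}
A.~Robinson.
\newblock {\em Complete theories}.
\newblock North-Holland, Amsterdam, 1956.

\bibitem[Sen69]{Sen69}
S.~Sen.
\newblock On automorphisms of local fields.
\newblock {\em Ann. of Math. (2)}, 90:33--46, 1969.

\bibitem[Ser79]{Ser79}
J.-P.~Serre.
\newblock {\em Local fields}.
\newblock Springer, New York, 1979.

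\bibitem[Win83]{Win83}
J.-P.~Wintenberger.
\newblock Le corps des normes de certaines extensions infinies de corps locaux; applications.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 16:59--89, 1983.

\bibitem[Win04]{Win04}
J.-P.~Wintenberger.
\newblock Automorphismes des corps locaux de caract\'eristique $p$.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 16(2):429--456, 2004.

\bibitem[Wit37]{Wit37}
E.~Witt.
\newblock Zyklische K\"orper und Algebren der Charakteristik $p$ vom Grad $p^n$.
\newblock {\em J. Reine Angew. Math.}, 176:126--140, 1937.

\end{thebibliography}
\end{document}
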